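\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Fr}{\mathrm{Fr}}

\title{Indexed Word Problems of Hyperbolic and Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is a long-standing question whether every group with indexed word problem is virtually free.
We prove that this is so for torsion-free hyperbolic groups, and that an amenable group with indexed word problem is virtually nilpotent.
In particular, the word problems of closed hyperbolic surface groups and of Grigorchuk's group are not indexed.
\end{abstract}
\maketitle

\section{Introduction}

By work of Muller, Schupp and Dunwoody \cite{MS,Dun}, a group has context-free word problem exactly when it is virtually free.
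Whether the larger class of indexed languages admits any further group is a question that goes back at least to Gilman \cite{Gil} and Gilman and Shapiro \cite{GS}; it is recorded as open in \cite{GKS,Yuy}.
For the complement of the word problem there are many further examples.
Holt and R\"over \cite{HR} showed that finitely generated bounded automata groups are co-indexed, and Bishop and Elder \cite{BE} placed their co-word problems in the subclass ET0L.

Earlier work on the word problem restricts the machine or the grammar.
Gilman and Shapiro \cite{GS} treat accessible groups and deterministic nested stack automata with limited erasing.
Bishop \textit{et al.}\ \cite{BEEGL} show that the word problem of $\mathbb Z$ is not EDT0L, and Yuyama \cite{Yuy} deduces that that of $\mathbb Z^3$ is not well-nested multiple context-free.
The obstructions of Gilman, Kropholler and Schleimer \cite{GKS} rest on semilinearity, which fails for indexed languages.

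Here the indexed grammar is arbitrary, and we prove two theorems.
Theorem~\ref{thm:hyp} says that \emph{a torsion-free hyperbolic group has indexed word problem only if it is free}.
This excludes, for instance, the fundamental group of every closed negatively curved manifold.
Theorem~\ref{thm:am} gives a lower bound on return probabilities in every group with indexed word problem, and concludes that \emph{an amenable group with indexed word problem is virtually nilpotent}.
This excludes all groups of intermediate growth and all solvable groups of exponential growth.
Bounded automata groups are amenable \cite{BKN}.
So, unless it is virtually nilpotent, each group covered by \cite{BE} has an ET0L co-word problem whose complement is not even indexed.

We do not answer the question for all groups.
In particular we do not treat $\mathbb Z^2$, the subject of a conjecture of Elder \cite{Eld}.
A finitely generated virtually nilpotent group is virtually cyclic or contains $\mathbb Z^2$, so Theorem~\ref{thm:am} reduces the amenable case to this one group.

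Throughout, $G$ has a finite symmetric generating set $X$, and its \emph{word problem} is the set of words in $X^\star$ that represent $1$.
Indexed languages are closed under inverse homomorphism \cite{Aho}.
Hence having an indexed word problem does not depend on $X$, and passes to finitely generated subgroups.

Section~\ref{sec:lang} recalls indexed grammars and sharpens Gilman's shrinking lemma.
Sections~\ref{sec:hyp} and~\ref{sec:walk} contain the group theory, and Section~\ref{sec:main} proves the theorems.
Appendix~\ref{sec:app} gives an elementary proof of a known trace inequality.

\section{Indexed Languages and Derivation Trees}
\label{sec:lang}

We use Aho's normal form, and disregard the empty word.

\begin{definition}[Aho \cite{Aho}]
An \emph{indexed grammar} has finite sets $\Sigma$, $N$ and $I$ of terminals, non-terminals and indices, a start symbol in $N$, and finitely many rules of the forms
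\[
A\to BC,\qquad A\to Bf,\qquad Af\to B,\qquad A\to a,
\]
where $A,B,C\in N$, $f\in I$ and $a\in\Sigma$.
For any stack $\omega\in I^\star$, these rewrite $A\omega$ to $B\omega\,C\omega$, $A\omega$ to $Bf\omega$, $Af\omega$ to $B\omega$, and $A\omega$ to $a$, respectively.
We call them \emph{branch}, \emph{push}, \emph{pop} and \emph{terminal} rules.
The language $L$ of the grammar consists of the words in $\Sigma^\star$ derivable from the start symbol with empty stack.
\end{definition}

Fix a derivation tree of $w\in L$.
Each vertex $p$ has a non-empty \emph{yield} $y(p)$, which is a factor of $w$.
The following notions come from Hayashi \cite{Hay} and Gilman \cite{Gil}.
Let $p$ be an inner vertex.
On each downward path from $p$, take the first vertex that is a leaf or has a shorter stack than $p$.
These vertices form the \emph{frontier} $\Fr(p)$.
Their labels, with stacks omitted, spell a word $\beta(p)\in(N\cup\Sigma)^\star$.
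The \emph{head} of $p$ is its non-terminal followed by its top index, if it has one.
There are finitely many heads, and $\beta(p)$ is derivable from the head of $p$.

Write $w=x\,y(p)\,z$.
Two facts follow directly from the definitions.
\begin{itemize}
\item[(D1)] If $p$ uses a pop or terminal rule, then $\Fr(p)$ consists of its child.
If $p$ uses a branch rule, then $\Fr(q)\subseteq\Fr(p)$ for both children $q$.
If $p$ uses a push rule and has child $p'$, then $\Fr(q)\subseteq\Fr(p)$ for each inner vertex $q\in\Fr(p')$.
\item[(D2)] Let $\beta\in(N\cup\Sigma)^\star$ be derivable from the head of $p$ and use only non-terminals that occur in $\beta(p)$.
Replace each non-terminal in $\beta$ by the yield of any vertex of $\Fr(p)$ carrying that non-terminal.
The resulting word $y'$ satisfies $xy'z\in L$.
\end{itemize}

\begin{lemma}[Gilman \cite{Gil}]
\label{lem:higman}
There is $c\geq2$, depending only on the grammar, such that each vertex of $\Fr(p)$ belongs to a set of at most $c$ vertices of $\Fr(p)$ whose yields, read in order, form a word $y'$ with $xy'z\in L$.
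\end{lemma}

\begin{proof}
Consider the words in $(N\cup\Sigma)^\star$ derivable from a given head, with one letter underlined.
By Higman's theorem, finitely many of them are minimal in the subsequence order.
Let $c$ bound their lengths over all heads, and apply (D2).
\end{proof}

Gilman deduced that a long word of $L$ can be shortened within $L$ while keeping a fixed proportion of it.
We need a fixed proportion to be deleted as well.

\begin{lemma}
\label{lem:shrink}
For each indexed language $L$ there is an integer $\kappa$ with the following property.
Every $w\in L$ with $|w|\geq\kappa$ has at most $\kappa$ disjoint factors whose product $w'$, taken in order, lies in $L$ and satisfies
$|w|/\kappa\leq|w'|\leq|w|-|w|/\kappa$.
\end{lemma}

\begin{proof}
Put $\kappa=c^2+c+3$ and $\tau=|w|/\kappa\geq1$, and suppose that there is no such $w'$.
For an inner vertex $p$, let $o(p)=|w|-|y(p)|$, and let $m(p)$ be the greatest length of the yield of a vertex in $\Fr(p)$.
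Lemma~\ref{lem:higman} gives a word of $L$, made of at most $c+2$ factors of $w$, whose length is between $o(p)+m(p)$ and $o(p)+c\,m(p)$.
This length is less than $\tau$ or greater than $|w|-\tau$.
So either $o(p)+m(p)<\tau$, in which case we call $p$ \emph{light}, or
\begin{equation}
\label{eq:heavy}
|y(p)|<\tau+c\,m(p).
\end{equation}

The root has $m=1$ and fails \eqref{eq:heavy}, so it is light.
Choose a light vertex $p$ with no light vertex below it.
By \eqref{eq:heavy}, every inner vertex $q$ below $p$ with $\Fr(q)\subseteq\Fr(p)$ has $|y(q)|<(c+1)\tau$.
Now use (D1).
A pop or terminal rule at $p$ gives $|w|=o(p)+m(p)<\tau$.
A branch rule gives $|w|<\tau+2(c+1)\tau$.
A push rule gives $m(p')<(c+1)\tau$, and then \eqref{eq:heavy} for $p'$ gives $|w|<2\tau+c(c+1)\tau$.
Each case contradicts $|w|=\kappa\tau$.
\end{proof}

\section{Loops and Equations in Hyperbolic Groups}
\label{sec:hyp}

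In this section $G$ is torsion-free hyperbolic and not free, hence not virtually free.
We work in its Cayley graph, with metric $d$, lengths $|x|=d(1,x)$ and Gromov products $(y|z)_x$.
We use standard facts from \cite{GH}, notably that a bounded number of geodesics can be approximated by a tree with bounded additive error.

\subsection{Round Loops}

\begin{lemma}
\label{lem:loop}
There is $c_0\geq 1$ with the following property.
For each $\frac1{10}$-Lipschitz function $f$ from the Cayley graph to $[0,D]$ and each $R\geq D$, there is a closed edge path of diameter at least $R-D-c_0$ whose vertices satisfy $\bigl||x|+f(x)-R\bigr|\leq c_0$, and such that, for any two of its vertices $x$ and $y$,
\begin{itemize}
\item[(R1)] $\bigl||x|-|y|\bigr|\leq\frac1{10}d(x,y)+c_0$; and
\item[(R2)] one of the two arcs between $x$ and $y$ has diameter at most $3d(x,y)+c_0$.
\end{itemize}
\end{lemma}

\begin{proof}
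By Bonk and Kleiner \cite{BK}, the boundary $\partial G$ contains a quasi-circle.
Quasi-circles have bounded turning: any two points $\xi,\xi'$ bound an arc all of whose points $\zeta$ satisfy $(\xi|\zeta)_1\geq(\xi|\xi')_1-O(1)$.

For each $\xi$ on the circle, choose $x_\xi$ on a geodesic ray from $1$ to $\xi$ with $|x_\xi|+f(x_\xi)=R$.
Then $|x_\xi|$ and $|x_{\xi'}|$ differ by at most $\frac1{10}d(x_\xi,x_{\xi'})$, and
\[
d(x_\xi,x_{\xi'})=|x_\xi|+|x_{\xi'}|-2\min\{|x_\xi|,|x_{\xi'}|,(\xi|\xi')_1\}+O(1).
\]
Hence $2\max\{0,|x_\xi|-(\xi|\xi')_1\}$ lies between $\frac9{10}d(x_\xi,x_{\xi'})$ and $\frac{11}{10}d(x_\xi,x_{\xi'})$, up to $O(1)$.
For $\zeta$ in the arc above, this gives $d(x_\xi,x_\zeta)\leq\frac{11}9d(x_\xi,x_{\xi'})+O(1)$.
It also gives $d(x_\xi,x_{\xi'})=O(1)$ when $(\xi|\xi')_1\geq R$.

Take a sufficiently fine finite subset of the circle that includes two points fixed in advance, and join the corresponding points $x_\xi$ in cyclic order by paths of bounded length.
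The two fixed points give the bound on the diameter.
\end{proof}

A closed path satisfying (R1) and (R2) is a \emph{round loop}, and a geodesic between two of its vertices is a \emph{chord}.
By (R1) and hyperbolicity, any vertices $x,y,z$ of a round loop satisfy
\begin{equation}
\label{eq:sharp}
\begin{aligned}
(1|y)_x&\geq0.45\,d(x,y)-c_0,\\
(y|z)_x&\geq0.45\min\{d(x,y),d(x,z)\}-O(1).
\end{aligned}
\end{equation}

We will choose $f$ so that the loop cannot be followed for long using a few repeated steps.

\begin{definition}
A \emph{$(k,K,t)$-chain} is a sequence $x_1,\dots,x_n$ in $G$, with $n\geq t$ and pairwise distances at least $t$, such that $x_{j+1}=x_jg_ju_j$, where the $g_j$ take at most $k$ values, each $|g_j|\leq Kn$, and $\sum_j|u_j|\leq Kn$.
\end{definition}

The next proof uses the local lemma in the manner familiar from non-repetitive colourings \cite{AGHR}.

\begin{lemma}
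\label{lem:noise}
Given $k,K,\theta\geq1$ and $\epsilon>0$, there are $D$ and $t$ with the following property.
For every $h\colon G\to\mathbb R$ and every ball $B$, there is an $\epsilon$-Lipschitz function $f$ from the Cayley graph to $[0,D]$ such that each $(k,K,t)$-chain in $B$ has a point $x$ with $|h(x)+f(x)|>\theta$.
\end{lemma}

\begin{proof}
A chain of length $n$ through a given point is determined by the position of that point, by $k$ words of length at most $Kn$, by their assignment to the $g_j$, and by a word of length at most $(K+1)n$ listing the $u_j$.
So there are at most $A^n$ such chains, where $A\geq1$ depends only on $k$, $K$ and $X$.

The Cayley graph has finite asymptotic dimension, say $b-1$ \cite{Roe}.
Put $\varrho=8A\theta b/\epsilon$, and cover the graph by $b$ families of uniformly bounded sets, with sets of the same family more than $2\varrho$ apart.
Let
\[
f(x)=\sum_U\xi_U\max\{0,\,1-d(x,U)/\varrho\},
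\]
where the $\xi_U$ are independent and uniform in $[0,8A\theta]$.
Then $f$ is $\epsilon$-Lipschitz and bounded by $D=8A\theta b$.

There is $t_0$ such that $f(x)$ and $f(y)$ involve no common variable when $d(x,y)\geq t_0$.
Let $M$ be the size of a ball of radius $t_0$, and choose an integer $t\geq t_0$ with $M2^{1-t}\leq\frac12$.
Call a chain \emph{bad} if $|h+f|\leq\theta$ at all of its $n$ points.
Choose a set $U_j\ni x_j$ for each $j$, and condition on all variables other than the $\xi_{U_j}$.
This shows that the chain is bad with probability at most $(4A)^{-n}$.

Give each chain of length $n$ the weight $(2A)^{-n}$.
The chains that share a variable with a given chain of length $n$ have total weight at most $nM\sum_{n'\geq t}2^{-n'}\leq n/2$.
Since $1-x\geq4^{-x}$ on $[0,\frac12]$, the product of one minus their weights is at least $2^{-n}$.
As $(4A)^{-n}=(2A)^{-n}2^{-n}$, the Lov\'asz local lemma \cite[Lemma~5.1.1]{AS} shows that with positive probability no chain in $B$ is bad.
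\end{proof}

\subsection{Towers}

A \emph{tower} is a group $T$ obtained from $G$ by finitely many extensions of centralisers, $H\leadsto\langle H,z\mid[z,C_H(h)]=1\rangle$ with $h\neq1$.
Killing the new letters gives a retraction $r_0\colon T\to G$.
A tower is torsion-free, its non-trivial elements have abelian centralisers, and it is hyperbolic relative to finitely many subgroups $P_i$ that represent the conjugacy classes of maximal non-cyclic abelian subgroups \cite{Dah,KM}.

The group $G$ is equationally Noetherian \cite{Sel}, so every solution set over $G$ is a finite union of irreducible ones \cite{BMR}.
By Kharlampovich and Myasnikov \cite{KM}, the coordinate group of each of these embeds in a tower by a map fixing $G$.
We use these results in the following form.

\begin{proposition}[\cite{BMR,KM,Sel}]
\label{prop:KM}
Consider a system, possibly infinite, of equations in $k$ variables with coefficients in $G$.
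There are finitely many pairs $(T,m)$, where $T$ is a tower and $m\in T^k$ solves the system, such that every solution in $G^k$ equals $r(m)$ for one of these pairs and some retraction $r\colon\langle G,m\rangle\to G$.
\end{proposition}

Fix a tower $T$, a tuple $m\in T^k$, and a finite symmetric generating set $Y$ of $T$ containing $X$ and the entries of $m$.
For the rest of this section, implied constants depend only on these data and on $G$.

Choose each $P_i$ to meet $G$ non-trivially if some conjugate of it does.
For such $i$, the group $E_i=P_i\cap G=\langle e_i\rangle$ is the centraliser of $e_i$ in $G$, and so $r_0(P_i)=E_i$.
For these $i$ and for $\gamma\in T$, we call $\gamma P_i$ a \emph{flat} and $\gamma E_i$ a \emph{line}.

Each coset $V=\gamma G$ carries a copy of the Cayley graph of $G$.
The lines in $V$ are uniform quasi-geodesics, oriented by the $e_i$, and they are exactly the non-empty intersections of $V$ with flats.
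The $E_i$ are pairwise non-conjugate maximal cyclic subgroups of $G$.
Hence distinct lines in $V$ stay within $O(1)$ of each other only for a length $O(1)$, and their stabilisers do not commute.

\begin{lemma}
\label{lem:cosets}
If $\gamma\in T\setminus G$, then $G\cap\gamma G\gamma^{-1}$ is trivial or lies in a conjugate of some $P_i$.
At most one flat meets two given distinct cosets of $G$.
\end{lemma}

\begin{proof}
Applying $r_0$ shows that $z=\gamma\,r_0(\gamma)^{-1}\neq1$ centralises $G\cap\gamma G\gamma^{-1}$.
If this intersection is non-trivial, then the abelian group $C_T(z)$ is not cyclic, because $r_0$ kills $z$ and fixes $G$.
This proves the first statement.
If a flat meets both $G$ and $\gamma G$, then it is $gP_i$ with $g\in G$, and $ge_ig^{-1}\in G\cap\gamma G\gamma^{-1}$.
Two such flats would give non-commuting elements of this abelian group.
\end{proof}

The following is a variant of Osin's estimate for isolated components \cite{Osi}, adapted to the fact that $G$ need not be malnormal in $T$.

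\begin{lemma}
\label{lem:polygon}
There is a constant $C$ with the following property.
Consider a closed polygon in $T$ with $n$ sides.
Suppose that each side is a $Y$-edge or a geodesic in a coset of $G$ (a \emph{$G$-side}), except for at most one side joining two points of a flat $F_0$.
Suppose also that the $G$-sides lie in pairwise distinct cosets.

Then the $G$-sides contain non-overlapping segments of positive length, called \emph{runs}, such that:
\begin{enumerate}
\item each run lies within $C$ of a line in its coset, and the runs of one side are assigned distinct lines;
\item the $G$-sides have total length at most $Cn$ outside the runs; and
\item $\sum_{F\neq F_0}|\sigma_F|\leq Cn$, where $\sigma_F$ is the sum of the signed lengths of the runs whose lines lie in the flat $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the Cayley graph of $T$ with respect to $Y\cup\bigcup P_i$.
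It is $\delta$-hyperbolic for some $\delta$.
We use three known facts.
\begin{itemize}
\item[(H1)] Each vertex of a geodesic in $\mathcal Y$ is at bounded $Y$-distance from any $Y$-quasi-geodesic with the same ends \cite[Lemma~8.8]{Hru}.
This applies uniformly to $G$-sides, since $G$ is a retract of $T$.
\item[(H2)] Each vertex on a side of a geodesic triangle in $\mathcal Y$ is at bounded $Y$-distance from a vertex on another side \cite[Theorem~3.26]{Osi}.
\item[(H3)] For each $b$ there is $b'$ such that, in a geodesic $n$-gon of perimeter more than $b'n$ in a $\delta$-hyperbolic space, two distinct sides contain segments of length more than $b$ with $13\delta$-close endpoints (Olshanskii; see \cite[Section~3]{OOS}).
\end{itemize}

Replace each $G$-side by a geodesic of $\mathcal Y$; the other sides have length at most $1$ there.
Suppose that two of these geodesics, belonging to cosets $V\neq V'$, contain segments of length $b$ as in (H3).
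By (H2) and (H1), all but $O(1)$ vertices $v$ of the first segment are at $Y$-distance $O(1)$ from points $v'\in V$ and $v''\in V'$.
The element $\gamma=v'^{-1}v''$ belongs to a fixed finite subset of $T\setminus G$.
The points $v'$ with a given $\gamma$ lie in one coset of $G\cap\gamma G\gamma^{-1}$, which has bounded diameter in $\mathcal Y$ by Lemma~\ref{lem:cosets}.
So $b=O(1)$, and by (H3) the new polygon has perimeter $O(n)$.

Using (H1), move the vertices of each new geodesic to nearby vertices of its $G$-side, keeping the two ends fixed.
The segments $[v,v']$ between consecutive images cover the $G$-side.
Either $v^{-1}v'$ has bounded length, or it lies in $G\cap aP_ia'$ with $a,a'$ from a fixed finite set.
If $G\cap aP_ia'$ has more than one element, then $P_i$ meets $G$ non-trivially and $G\cap aP_ia'\subseteq r_0(a)E_i\,r_0(a')$.
So each segment is bounded or lies within $O(1)$ of a line.

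In each side, replace the segments assigned to the same line by the smallest segment containing them.
Then trim the cover to a partition.
Take as runs the parts that are assigned to lines and are long enough to have a well-defined direction along them.
There are $O(n)$ parts, so (1) and (2) hold.

Spell each run as a bounded word, one letter $e_i^j\in P_i$, and a bounded word.
If $\tau_i$ is the translation length of $e_i$, then $j\tau_i$ is the signed length of the run up to $O(1)$.
The polygon now gives a word $W$ of length $O(n)$ in the free product $\Pi$ of $F(Y)$ and the $P_i$, and $W$ is trivial in $T$.
By the linear relative isoperimetric inequality \cite{Osi}, $W$ equals in $\Pi$ a product of $O(n)$ conjugates of relators from a fixed finite set.

The group $\Pi$ acts through $T$ on the real vector space with the flats as basis.
Define a crossed homomorphism $\Phi$ from $\Pi$ to this space by $\Phi(z)=j\tau_i[P_i]$ when $P_i$ is a flat, $z\in P_i$ and $r_0(z)=e_i^j$, and by zero on the other free factors.
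On a product of conjugates of relators, $\Phi$ is a sum of translates of its values on the relators.
So $\|\Phi(W)\|_1=O(n)$.
The coefficient of $F\neq F_0$ in $\Phi(W)$ is $\sigma_F$, up to $O(1)$ for each run on $F$.
This proves (3).
\end{proof}

\subsection{Round Loops Do Not Lift}

The following proposition is the main step towards Theorem~\ref{thm:hyp}.

\begin{proposition}
\label{prop:lift}
Given $(T,m)$ there is $K$ such that, for every $t$, there is $s$ with the following property.
Let $r\colon\langle G,m\rangle\to G$ be a retraction and let $S\geq s$.
Let $\alpha_1\beta_1\cdots\alpha_J\beta_J$, with $J\geq1$, be a round loop of diameter at least $100S^2$ that contains no $(k,K,t)$-chain.
Suppose that each arc $\alpha_j$ has diameter at most $S$ and represents $r(a_j)$, where $a_j$ is an entry of $m$ and $|r(a_j)|\geq s$.
If $\beta_j$ represents $u_j\in G$, then $a_1u_1\cdots a_Ju_J\neq1$ in $T$.
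\end{proposition}

\begin{proof}
Put $\eta=10^{-3}$.
The constant $K$ is defined in Stage~4 and does not depend on $s$.
We take $s\geq Kt+3t+c_0$, and so large that every error $O(1)$ below is negligible in comparison with $\eta s$.

\medskip\noindent\textit{Stage 1: lines that span an arc.}
Let $p$ and $q$ be the ends of an arc of the loop, and call $\Delta=d(p,q)$ its \emph{width}.
A line $\ell$ in $G$ \emph{spans} the arc if the arc has diameter at most $2S^2$, if $\Delta\geq s/4$, and if $p$ and $q$ are within $\eta\Delta$ of $\ell$.
In that case, call the direction of $\ell$ from $p$ towards $q$ \emph{forwards}.
We prove four facts by arguing in an approximating tree.
The first three also hold with $p$ and $q$ exchanged and all directions reversed.

\begin{itemize}
\item[(F1)] \emph{If a segment of a chord from $x$ to $p$ moves forwards within $C$ of $\ell$, then it has length at most $3\eta\Delta$.}

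Unless the segment is bounded, the chord reaches the projection of $p$ to $\ell$ from the side away from $q$.
Then $(x|q)_p\leq\eta\Delta+O(1)$, and \eqref{eq:sharp} gives $d(x,p)\leq3\eta\Delta$.

\item[(F2)] \emph{If $d(p,\ell)\leq\lambda\leq0.4\Delta$, then the point of $[p,1]$ at distance $\lambda$ from $p$ is within $O(1)$ of $\ell$.}

Indeed, in this range $[p,q]$ follows $\ell$, and by \eqref{eq:sharp} it also follows $[p,1]$.

\item[(F3)] \emph{If a chord from $x$ to $p$ has length $g\leq\Delta/10$, then a segment of it within $C$ of $\ell$ has length at most $0.55g+O(1)$.}

By \eqref{eq:sharp}, the projection $z$ of $q$ to the chord is at distance at least $0.45g-O(1)$ from both ends.
The line passes within $\eta\Delta$ of $q$, far from the chord.
So if the line meets the chord, then $z$ is an end of their intersection.

\item[(F4)] \emph{No line spans two non-overlapping arcs.}

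Suppose that $\ell$ also spans an arc from $p'$ to $q'$ of width $\Delta'\leq\Delta$, where $p,q,p',q'$ occur in this cyclic order.
Apply \eqref{eq:sharp} to $p,q,p'$, based at the point whose projection to $\ell$ is the middle one.
It shows that $p'$ is within $3\eta\Delta$ of $p$ or $q$, and the same holds for $q'$.
They are not near the same point: if both were near $p$, say, then the same argument for $p',q',q$ would give $0.45\Delta'\leq\eta\Delta'+O(1)$.
So $\Delta'\geq\Delta/2$.
Both arcs between $p$ and $p'$ now have diameter at least $\Delta/2$, so by (R2) $p'$ is not near $p$.
Thus $p'$ is near $q$, and $q'$ is near $p$.
By (R2), the arcs from $q$ to $p'$ and from $q'$ to $p$ have diameter at most $\Delta$.
The whole loop then has diameter at most $8S^2$, a contradiction.
\end{itemize}

\medskip\noindent\textit{Stage 2: the inductive claim.}
Let $\alpha_j$ go from $p_j$ to $q_j$.
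Lift these points to $\langle G,m\rangle$ by
\[
\tilde p_1=p_1,\qquad\tilde q_j=\tilde p_ja_j,\qquad\tilde p_{j+1}=\tilde q_ju_j,
\]
and put $V_0=G$ and $V_j=\tilde q_jG$.
The retraction $r$ maps each $V_j$ isometrically onto $G$, and takes lines to lines.
If $\gamma,\gamma'\in\langle G,m\rangle$ lie in the same flat $\gamma P_i$, then $r(\gamma^{-1}\gamma')$ commutes with $e_i$ and so lies in $E_i$.
Hence, for a flat $F$, the oriented line $\ell_F=r(F\cap V_j)$ is the same for all the $V_j$ that $F$ meets.

For $0\leq i<j\leq J$, say that $F$ \emph{links} $(i,j)$ if it meets $V_i$ and $V_j$, and $\ell_F$ is within $C$ both of a vertex of a chord ending at $p_{i+1}$ and of a vertex of a chord starting at $q_j$.
We claim the following.
\begin{itemize}
\item[(a)] $V_i\neq V_j$.
\item[(b)] If $F$ links $(i,j)$, then $\ell_F$ spans the arc from $p_{i+1}$ to $q_j$.
\end{itemize}
The proposition follows from (a) for $(0,J)$.

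We use induction on $n=j-i$, proving (a) before (b).
Write $p=p_{i+1}$ and $q=q_j$.
We form a polygon in $T$ from the edges $a_{i+1},\dots,a_j$, from \emph{inner sides}, and from one or two \emph{outer sides}.
The inner sides are the lifts to $V_l$ of chords $[q_l,p_{l+1}]$, for $i<l<j$.

For (a), suppose that $V_i=V_j$.
Close the polygon with one outer side, the lift to $V_i$ of a chord $[q,p]$.

For (b), suppose that $F_0$ links $(i,j)$.
On the given chord ending at $p$, take the part from the last vertex within $C$ of $\ell_{F_0}$ onwards, and lift it to $V_i$.
On the given chord starting at $q$, take the part up to the first such vertex, and lift it to $V_j$.
These are the outer sides.
Close the polygon with $O(1)$ edges and one side in $F_0$.

In both cases the polygon has $O(n)$ sides, and its $G$-sides lie in distinct cosets.
So Lemma~\ref{lem:polygon} applies.

\medskip\noindent\textit{Stage 3: the $G$-sides have total length $O(n)$.}
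A flat that carries runs of two sides links the corresponding pair of indices.
By induction and (F4), no flat carries three runs, and $F_0$ carries no run of an inner side.
By construction, $F_0$ carries no run of an outer side either.
By Lemma~\ref{lem:cosets}, no other flat carries runs of both outer sides.

Consider an inner side of length $g$, and a run of it on a flat $F$.
If this is the only run on $F$, then its length is $|\sigma_F|$.
Otherwise there is exactly one more, and by induction $\ell_F$ spans an arc which has an end in common with the chord of our side.
Let $\Delta_F$ be the width of that arc.
Measured forwards, both runs have signed length at most $3\eta\Delta_F$, by (F1).
Their sum is $\pm\sigma_F$, so each has length at most
\begin{equation}
\label{eq:run}
|\sigma_F|+3\eta\Delta_F.
\end{equation}

First take the flats with $\Delta_F<10g$.
Two arcs at the same end of the chord have widths differing by a factor of more than $2$.
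Otherwise, by (F2), two distinct lines would be $O(1)$-close along a segment of length at least $s/20$.
These widths therefore add up to at most $40g$.

Next, at most one flat has $\Delta_F\geq10g$.
Suppose that there are two, and let $\Delta$ be the smaller width.
Both lines pass within $g+O(1)$ of both ends of the chord.
If $x$ is one end, then by (F2) both lines follow $[x,1]$ between distances $0.2\Delta+O(1)$ and $0.3\Delta$ from $x$, which is again impossible.
By (F3), the run on this one flat has length at most $0.55g+O(1)$.

Using \eqref{eq:run} for the other flats, the runs of our side have total length at most
\[
\sum_F|\sigma_F|+(0.55+120\eta)g+O(1),
\]
where $F$ ranges over the flats of these runs.
Since $0.55+120\eta<0.7$, summing over the inner sides and using Lemma~\ref{lem:polygon} shows that they have total length $O(n)$.
A run of an outer side on a flat $F$ has length at most $|\sigma_F|$ plus the length of the inner run on $F$, if there is one.
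So the outer sides have length $O(n)$ too.

Thus there is $K_0\geq1$, independent of $s$, such that $\sum_{i<l<j}|u_l|\leq K_0n$ and
\begin{equation}
\label{eq:ends}
\begin{aligned}
d(p,q)&\leq K_0n&&\text{in case (a)},\\
d(p,\ell_{F_0}),\ d(q,\ell_{F_0})&\leq K_0n&&\text{in case (b)}.
\end{aligned}
\end{equation}

\medskip\noindent\textit{Stage 4: using the absence of chains.}
Put $K=4K_0/\eta$, and let $a$ be the largest of $|r(a_{i+1})|,\dots,|r(a_j)|$, so that $s\leq a\leq S$.
By (R2), the points $p_{i+1},\dots,p_j$ are pairwise at distance at least $(s-c_0)/3\geq t$.
If $a\leq Kn$, then $n\geq t$ and these points form a $(k,K,t)$-chain.
So $a>Kn$, that is, $K_0n<\eta a/4$.

For $i<l<j$, the ends of $\beta_l$ are within $\eta a$ of each other, while the complementary arc has diameter at least $a$.
By (R2), $\beta_l$ has diameter at most $a$.
So the arc from $p$ to $q$ has diameter at most $2nS\leq2S^2$, and its complement has diameter at least $98S^2$.
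Now (R2) gives $a\leq3d(p,q)+c_0$.
Therefore $d(p,q)\geq a/4\geq s/4$ and $K_0n<\eta\,d(p,q)$.
In case (a) this contradicts \eqref{eq:ends}, and in case (b) it shows that $\ell_{F_0}$ spans the arc.
\end{proof}

\section{Random Walks}
\label{sec:walk}

Now let $G$ be any finitely generated group, and let $\nu$ be a symmetric, finitely supported probability measure on $G$.
Powers of $\nu$ are convolution powers.
Put $\pi_n=\nu^{2n}(1)=\|\nu^n\|_2^2$.
By the Cauchy--Schwarz inequality $\pi_n^2\leq\pi_{n-1}\pi_{n+1}$, so the ratios $\pi_{n+1}/\pi_n\leq1$ are non-decreasing.
The \emph{spectral radius} is $\rho(\nu)=\lim_n\pi_n^{1/2n}$.
By Kesten's theorem \cite{Kes}, $\rho(\nu)=1$ if $\nu$ is supported in an amenable subgroup.

The next lemma is a case of H\"older's inequality for traces; it is proved in Appendix~\ref{sec:app}.

\begin{lemma}
\label{lem:holder}
Let $n\geq1$, let $g_1,\dots,g_n$ be independent with law $\nu^2$, and fix $h_0,\dots,h_n\in G$.
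Then $h_0g_1h_1\cdots g_nh_n=1$ with probability at most $\pi_n$.
\end{lemma}

\section{Main Theorems}
\label{sec:main}

\begin{theorem}
\label{thm:hyp}
A virtually torsion-free hyperbolic group has indexed word problem if and only if it is virtually free.
\end{theorem}

We derive the label of a large round loop.
Each vertex of the derivation tree cuts the loop into pieces whose values solve one of finitely many systems of equations.
Proposition~\ref{prop:lift} forbids the largest piece to have a diameter in a certain range, and a derivation cannot jump over this range.

\begin{proof}
Virtually free groups have context-free word problem \cite{MS}.
For the converse we pass to a subgroup of finite index, and suppose that $G$ is torsion-free and not free, and that an indexed grammar generates its word problem.
Let $k=|N|+1$, and let $c$ be as in Lemma~\ref{lem:higman}.

\medskip\noindent\textit{Stage 1: systems of equations.}
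Let $p$ be an inner vertex of a derivation tree for $w=x\,y(p)\,z$.
By (D2), the vertices of $\Fr(p)$ that carry a given non-terminal $B$ all have yields equal in $G$ to the same element $v_B$.
Introduce one more variable $Z$, and let $v_Z\in G$ be represented by $zx$.
By (D2) again, these elements solve the system of all equations
\[
\beta Z=1,
\]
where $\beta$ is derivable from the head of $p$ and uses only non-terminals of $\beta(p)$.
Only finitely many systems arise in this way, each with at most $k$ variables.
An \emph{$s$-system} is one of these, together with equations setting some of the variables equal to elements of length at most $s$.
For each $s$ there are finitely many $s$-systems.

\medskip\noindent\textit{Stage 2: choosing the loop.}
Put $s_0=1$, and do the following for $i=0,\dots,k-1$ in turn.
Proposition~\ref{prop:KM}, applied to the $s_i$-systems, gives finitely many pairs $(T,m)$.
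Let $K_i$ be the largest of their constants $K$ from Proposition~\ref{prop:lift}.
Let $D_i$ and $t_i$ be given by Lemma~\ref{lem:noise} for
\[
K=K_i,\qquad\theta=\theta_i=c_0+D_0+\dots+D_{i-1},\qquad\epsilon=1/(10k).
\]
Let $s_{i+1}>s_i$ be at least as large as the constant $s$ of Proposition~\ref{prop:lift}, with $t=t_i$, for each of these pairs.

Now put
\[
S_0=3s_k+c_0+1,\qquad S=3cS_0+c_0,\qquad R=100S^2+c_0+\sum_iD_i.
\]
Choose $f_{k-1},\dots,f_0$, in this order, by applying Lemma~\ref{lem:noise} to the ball of radius $R+c_0$ and the function $h_i(x)=|x|-R+\sum_{j>i}f_j(x)$.
Lemma~\ref{lem:loop}, applied to $\sum_if_i$, gives a round loop of diameter at least $100S^2$.
Its vertices satisfy $|h_i+f_i|\leq\theta_i$, so for each $i$ it contains no $(k,K_i,t_i)$-chain.

Fix a derivation tree for the label $w$ of this loop.
The \emph{pieces} of an inner vertex $p$ are the arcs labelled by the yields of the vertices in $\Fr(p)$, together with the \emph{outside} arc, labelled $zx$.
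They partition the loop.
Call $p$ \emph{light} if all of its pieces have diameter less than $S_0$.

\medskip\noindent\textit{Stage 3: a vertex whose pieces all have diameter at most $S$ is light.}
Suppose that $p$ is a counterexample, and take a piece of diameter at least $S_0$.
Its complement has diameter more than $3S+c_0$, so by (R2) its ends are more than $s_k$ apart.
Thus one of the at most $k$ values $v_B,v_Z$ has length more than $s_k$.
Hence, for some $i<k$, none of them has length in $(s_i,s_{i+1}]$.

Fixing the values of length at most $s_i$ gives an $s_i$-system.
Our solution of it is $r(m)$, for one of the pairs $(T,m)$ above and some retraction $r$.
Let $\alpha_1,\dots,\alpha_J$ be the pieces whose values have length more than $s_{i+1}$, and let $\beta_1,\dots,\beta_J$ be the arcs between them.
The tuple $m$ satisfies $\beta(p)Z=1$, and its entries at the fixed variables equal the actual values in $G$.
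After a cyclic permutation, this equation reads $a_1u_1\cdots a_Ju_J=1$, in the notation of Proposition~\ref{prop:lift}.
This contradicts that proposition.

\medskip\noindent\textit{Stage 4: a lowest light vertex.}
The root is light, since its pieces are single edges and an empty outside arc.
Let $p$ be a light vertex with no light vertex below it.

Consider an inner vertex $q$ below $p$ with $\Fr(q)\subseteq\Fr(p)$.
By Lemma~\ref{lem:higman}, $y(q)$ equals in $G$ a product of at most $c$ elements of length less than $S_0$.
By (R2), either the arc of $y(q)$ or the outside arc of $q$ has diameter at most $S$.
In the second case $q$ would be light by Stage~3.
So the arc of $y(q)$ has diameter at most $S$.

Now use (D1).
If $p$ uses a pop, terminal or branch rule, then the loop has diameter at most $3S$.
If $p$ uses a push rule, then all pieces of its child have diameter at most $S$, so the child is light by Stage~3.
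Each case is a contradiction.
\end{proof}

\begin{theorem}
\label{thm:am}
Let $G$ have indexed word problem.
There is $K$ such that, for all integers $r,t\geq1$ and every symmetric probability measure $\nu$ supported in the ball of radius $r$,
\begin{equation}
\label{eq:return}
\nu^{2t}(1)\geq(2rt)^{-K}\rho(\nu)^{2t+K}.
\end{equation}
Each amenable subgroup of $G$ has at most $(2r)^K$ elements of length at most $r$.
In particular, a finitely generated amenable group with indexed word problem is virtually nilpotent.
\end{theorem}

By Lemma~\ref{lem:shrink}, a random walk that returns to the identity satisfies a second relation, involving a definite proportion of its steps.
Comparing the probabilities gives a recursion for $\pi_t$.

\begin{proof}
We may assume that $X$ contains a letter representing $1$.
Spell each element of the support of $\nu^2$ by a fixed word of length exactly $2r$, which we call a \emph{block}.
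Let $\kappa$ be as in Lemma~\ref{lem:shrink}, let $n=\kappa(t+2\kappa)$, and let $w$ be the concatenation of $n$ independent blocks with law $\nu^2$.

\medskip\noindent\textit{Stage 1: splitting a return.}
If $w$ represents $1$, then so does its restriction to some set $Q$ of positions, where $Q$ is a union of at most $\kappa$ intervals, and both $Q$ and its complement have at least $|w|/\kappa$ elements.
There are at most $(2rn+1)^{2\kappa}\leq(7\kappa^2rt)^{2\kappa}$ such sets.

Fix $Q$.
Suppose that $a$ blocks lie inside $Q$ and $b$ blocks are disjoint from it.
At most $2\kappa$ blocks are of neither kind, so $a,b\geq t$ and $a+b\geq n-2\kappa$.
Condition on those remaining blocks.
By Lemma~\ref{lem:holder}, the restriction of $w$ to $Q$ is trivial with probability at most $\pi_a$.
If we condition on the inside blocks as well, then $w$ is trivial with probability at most $\pi_b$.
Summing over $Q$, we find $a$ and $b$ as above with
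\begin{equation}
\label{eq:split}
\pi_n\leq(7\kappa^2rt)^{2\kappa}\,\pi_a\pi_b.
\end{equation}

\medskip\noindent\textit{Stage 2: solving the recursion.}
Since the ratios $\pi_{j+1}/\pi_j$ are non-decreasing and at most $1$,
\[
\frac{\pi_{a+b}}{\pi_a\pi_b}\geq\frac{\pi_{2t}}{\pi_t^2}
\qquad\text{and}\qquad
\frac{\pi_n}{\pi_{a+b}}\geq\Bigl(\frac{\pi_{2t}}{\pi_t}\Bigr)^{2\kappa/t}.
\]
Put $\phi(t)=-\log\pi_t$ and $E(t)=2\kappa\log(7\kappa^2rt)$.
Then \eqref{eq:split} gives
\[
(2t+2\kappa)\phi(t)-(t+2\kappa)\phi(2t)\leq tE(t),
\]
and therefore
\[
\frac{\phi(t)}{t+2\kappa}-\frac{\phi(2t)}{2t+2\kappa}\leq\frac{E(t)}{2t}.
\]
Add these inequalities for $t,2t,4t,\dots$.
As $\phi(j)/j\to-2\log\rho(\nu)$ and $E(2^it)=E(t)+2\kappa i\log2$, we obtain
\[
\frac{\phi(t)}{t+2\kappa}+2\log\rho(\nu)\leq\frac{E(2t)}t.
\]
Hence $\pi_t\geq\rho(\nu)^{2t+4\kappa}(14\kappa^2rt)^{-2\kappa(2\kappa+1)}$.
This gives \eqref{eq:return}, with $K$ depending only on $\kappa$.

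\medskip\noindent\textit{Stage 3: amenable subgroups.}
Let $A$ be the set of elements of length at most $r$ in an amenable subgroup, and let $\nu$ be uniform on $A$.
Then $\rho(\nu)=1$ and $\nu^2(1)=1/|A|$, so \eqref{eq:return} with $t=1$ gives $|A|\leq(2r)^K$.
If $G$ itself is amenable, it therefore has polynomial growth, and is virtually nilpotent by Gromov's theorem \cite{Gro}.
\end{proof}

\appendix

\section{The Trace Inequality}
\label{sec:app}

We prove Lemma~\ref{lem:holder} by the reflection argument used for chessboard estimates \cite{FILS}.
In the real group ring, let $\operatorname{tr}$ be the coefficient of $1$, and let $^*$ be the linear extension of inversion, so that $\nu^*=\nu$.
For $x_1,\dots,x_{2n}\in G$, put
\[
\Psi(x_1,\dots,x_{2n})=\operatorname{tr}(\nu x_1\nu x_2\cdots\nu x_{2n}).
\]
The probability in Lemma~\ref{lem:holder} is a value of $\Psi$, and $\Psi(1,\dots,1)=\pi_n>0$.So it is enough to show that $(1,\dots,1)$ maximises $\Psi$.

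The function $\Psi$ is invariant under cyclic shifts.
It takes finitely many values, since each is the measure of a subset of $(\operatorname{supp}\nu)^{2n}$.
Among the maximising tuples, choose one that begins with as many entries $1$ as possible, say $l$ of them.
Let
\[
A=\nu x_1\nu\cdots x_{n-1}\nu
\qquad\text{and}\qquad
B=\nu x_{n+1}\nu\cdots x_{2n-1}\nu.
\]
By the Cauchy--Schwarz inequality,
\[
\Psi(x_1,\dots,x_{2n})^2=\operatorname{tr}(Ax_nBx_{2n})^2\leq\operatorname{tr}(AA^*)\operatorname{tr}(BB^*).
\]
Both factors on the right are values of $\Psi$, so both equal its maximum.
In particular,
\[
(x_1,\dots,x_{n-1},1,x_{n-1}^{-1},\dots,x_1^{-1},1)
\]
is a maximising tuple.
If $l<n-1$, then a cyclic shift of it begins with $2l+1$ entries $1$, contrary to the choice of $l$.
So $l\geq n-1$, and this tuple is $(1,\dots,1)$.\qed

\end{document}
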